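\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Existence of steady motions of an ideal fluid through a uniformly loaded actuator disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a permeable circular disc which faces a stream of speed $U\geq0$ in an unbounded ideal fluid and imposes a constant pressure jump $Q$. This is the model on which Rankine and Froude based the momentum theory of propellers, and from which Betz derived the value $16/27$ for wind turbines. The theory presupposes a steady Euler flow with a free vortex sheet attached to the rim of the disc. We prove that such a flow exists whenever $U^2+2Q>0$, that is, for all propellers, including the hovering one, and for all turbines with thrust coefficient less than one. The flow converges downstream to a cylindrical wake of speed $W=(U^2+2Q)^{1/2}$, and its mean speed through the disc is $(U+W)/2$. For $U>0$ the condition on $Q$ is also necessary. Finally, we show that the total head of every such flow is unbounded at the rim, so that a sheet which is regular elsewhere has to wind around the rim infinitely many times. No smallness of the load is required.
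\end{abstract}

\tableofcontents

\section{Introduction}

Consider a flat circular disc $\mathcal D$ of radius $R$, placed at right angles to a uniform stream of an ideal incompressible fluid which fills the whole space. The fluid passes through the disc, whose only action is to change the pressure by a constant amount $Q$. This \emph{actuator disc} goes back to Rankine \cite{Ra} and Froude \cite{Fr}. It is the basic model for ship propellers and helicopter rotors ($Q>0$) and for wind and tidal turbines ($Q<0$).

Let $z$ be the coordinate along the axis and $r$ the distance from it, so that $\mathcal D=\{z=0,\ r<R\}$. If the density is equal to $1$, a steady motion is governed by
\begin{gather}
\div(u\otimes u)+\nabla p=Q\,\delta_{\mathcal D}\,e_z \quad\text{in }\R^3, \label{eu1}\\
\div u=0\quad\text{in }\R^3, \label{eu2}\\
u\to Ue_z\quad\text{as } z\to-\infty \text{ or } r\to\infty. \label{eu3}
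\end{gather}
Here $u$ is the velocity, $p$ the pressure, $\delta_{\mathcal D}$ the surface measure on the disc and $U\geq0$ the speed of the stream. The curl of the force is concentrated on the rim. One therefore looks for an axisymmetric flow without swirl which is irrotational except on the stream surface through the rim. This surface carries a vortex sheet, and its position is unknown.

Suppose that such a flow exists and that it develops into a cylindrical wake at ambient pressure. Then the balances of mass, momentum and energy give the speed $W$ of the wake and the flux through the disc:
\begin{equation}\label{froude}
W^2=U^2+2Q,\qquad \frac1{\pi R^2}\int_{\mathcal D}u_z\,dS=\frac{U+W}2 .
\end{equation}
The second relation is Froude's theorem. It yields the ideal efficiency of a propeller and the power coefficient $16/27$ of Betz \cite{Be}. The argument says nothing about the existence of the flow, and its consistency is still disputed from time to time, see for instance \cite{Zh}.

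The nonlinear field equation of the actuator disc was formulated by Wu \cite{Wu}. It has been solved numerically by Greenberg \cite{Gr} and by van Kuik and Lignarolo \cite{KL}, see also \cite{Ku}, and by a semi-analytic iteration for non-uniform loads by Conway \cite{Co}. For the constant load, Schmidt and Sparenberg \cite{SS} and Spalart \cite{Sp} concluded from local analysis and computation that the sheet leaves the rim as a spiral. To our knowledge, neither the existence of this flow nor the winding of its sheet has been proved. Existence theorems are available for axisymmetric vortex sheets in the unsteady setting under additional assumptions \cite{CI}, and for plane jets which issue from a solid nozzle into a second stream \cite{ACF}. They do not cover a steady sheet which starts inside the fluid and overturns there.

The purpose of this paper is to settle the existence question for all loads. We prove the following.
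\begin{itemize}
\item If $U\geq0$ and $U^2+2Q>0$, there is a flow of the kind described above. It converges downstream to the cylindrical wake and satisfies \eqref{froude} (Theorem \ref{Texi}).
\item If $U>0$ and $U^2+2Q\leq0$, there is none (Theorem \ref{Tnon}).
\item For every such flow with $Q\neq0$, the total head $p+\frac12|u|^2$ is unbounded near the rim (Theorem \ref{Trim}). A sheet which is regular away from the rim must therefore be an infinite spiral (Corollary \ref{Cspi}).
\end{itemize}
Our solutions are weak solutions with locally finite energy and a continuous stream function, see Definition \ref{def}. We do not prove that they are unique or that the sheet is smooth.

Three obstacles have to be dealt with. First, the sheet cannot be sought as a graph. We construct it as the path of a vortex blob, in the spirit of \cite{CB,Kr}, and use the Leray--Schauder degree \cite{LS}. Second, the infinite wake must be cut off in a way which does not destroy the a priori estimates. We let it meet its own mirror image in a distant plane, where the flow force of Benjamin \cite{Bj} obeys an inequality with the right sign. Third, the estimates must not deteriorate as the plane recedes. We combine a virial identity with an identity for the speed on the axis, related to those used in \cite{CI,JX}. In this combination the terms proportional to the length of the wake reduce to the defect in Froude's theorem, and the remaining terms control the distance from a parallel flow.

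Section \ref{sec_not} fixes the notion of solution and provides two lemmas. The regularized problem is introduced in Section \ref{sec_reg} and solved, with uniform estimates, in Section \ref{sec_est}. We pass to the limit in Section \ref{sec_exi} and show in Section \ref{sec_nec} that the restriction on the load cannot be relaxed. Section \ref{sec_rim} is devoted to the rim.

\section{Notation and auxiliary results}\label{sec_not}

We choose the unit of length so that $R=\sqrt2$, and use the variables $x=(z,y)$, $y=r^2/2$, in the half-plane $\Pi=\{y>0\}$. The rim is the point $P=(0,1)$. Integrals over subsets of $\Pi$ are taken with respect to $dz\,dy$. A stream function $\psi$ defines the velocity $u_z=\psi_y$, $u_r=-\psi_z/r$, whose azimuthal vorticity is $r\A\psi$. Here and below
\[
\A\psi:=-\psi_{yy}-\frac{\psi_{zz}}{2y},\qquad
\{\psi,\chi\}:=\psi_y\chi_z-\psi_z\chi_y,\qquad a(z):=\psi_y(z,0),
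\]
so that $a$ is the speed on the axis. The equation $\A\psi=0$ is invariant under $(z,y)\mapsto(\sqrt s\,z,sy)$.

We shall often regard $\psi/y$ as a function on $\R^5=\R\times\R^4$, with $r$ the radius in $\R^4$. Then
\begin{equation}\label{five}
-\Delta_{\R^5}(\psi/y)=2\A\psi .
\end{equation}
In particular, if $\A\psi=0$ and $\psi=O(y)$ near the axis, then $\psi/y$ is harmonic across the axis and equals $a$ there. The Newtonian potential in $\R^5$ provides the inverse $G$ of $\A$. Its kernel is the classical stream function of a vortex ring. It is positive and, when $y,y'$ vary in a compact subset of $(0,\infty)$,
\begin{equation}\label{kernel}
c\log^+\frac1{|x-x'|}\leq G(x,x')\leq C+C\log^+\frac1{|x-x'|},\qquad
|\nabla_xG(x,x')|\leq\frac{C}{|x-x'|\,(1+|x-x'|)^{2}} .
\end{equation}

For smooth $\psi$ and $\chi\in C_0^\infty(\Pi)$, integration by parts gives $\int_\Pi\A\psi\,\{\psi,\chi\}=\int_\Pi N(\psi,\chi)$, where
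\begin{equation}\label{defN}
N(\psi,\chi):=\Big(\psi_y^2-\frac{\psi_z^2}{2y}\Big)\chi_{yz}
+\psi_y\psi_z\Big(\frac{\chi_{zz}}{2y}-\chi_{yy}\Big)+\frac{\psi_z^2}{4y^2}\,\chi_z .
\end{equation}
This is $u\otimes u:\nabla\varphi$, with $\varphi$ the vector field whose stream function is $\chi$. The flux of $\varphi$ through $\mathcal D$ is $2\pi\chi(P)$. Hence, if $u\in L^2_{loc}(\R^3)$ is smooth and irrotational near the axis, equation \eqref{eu1} holds with some distribution $p$ if and only if
\begin{equation}\label{weak}
\int_\Pi N(\psi,\chi)=-Q\chi(P),\qquad\forall\chi\in C_0^\infty(\Pi).
\end{equation}

\begin{definition}\label{def}
A \emph{Froude flow} is a velocity field $u$ with a stream function $\psi\in C(\overline\Pi)\cap W^{1,2}_{loc}(\Pi)$ such that
\begin{enumerate}
\item $|\psi-Uy|\leq C\min\{y,1\}$ for some constant $C$;
\item $m:=\psi(P)>0$, and $\A\psi=0$ outside $\Sigma:=\{\psi=m\}$;
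\item \eqref{weak} holds;
\item $u(\cdot-\ell e_z)\to Ue_z$ in $L^2_{loc}(\R^3)$ as $\ell\to\infty$.
\end{enumerate}
\end{definition}

The first and last conditions express \eqref{eu3}. The set $\Sigma$ is the stream surface through the rim, and it has positive distance from the axis. The flux through $\mathcal D$ is $2\pi m$, so that $m$ is the mean speed through the disc. Nothing is assumed about the far wake beyond the first condition.

\begin{lemma}\label{Lcac}
Let $f\in W^{1,2}_{loc}(\Pi)$, let $\A f$ be a measure of one sign, and let $|f|\leq M$ for $y<4s$. Then on every box $\mathcal B=\{|z-z_0|<\sqrt s,\ s<y<2s\}$,
\[
\int_{\mathcal B}\Big(f_y^2+\frac{f_z^2}{2y}\Big)\leq CM^2s^{-1/2},\qquad |\A f|(\mathcal B)\leq CMs^{-1/2}.
\]
\end{lemma}
\begin{proof}
We may assume $\A f\geq0$ and, by scaling, $s=1$. With a cut-off function $\kappa$, we test first with $\kappa^2(M-f)$ and then with $\kappa$.
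\end{proof}

\begin{lemma}\label{Lcom}
Let $\psi_n\in C^\infty(\Pi)$ be locally uniformly bounded. Suppose that $\A\psi_n$ has one sign and vanishes outside a closed set $K_n$, that every component of $K_n$ has diameter at least $1/2$, and that $\osc_{K_n}\psi_n\to0$. Then a subsequence converges locally uniformly and strongly in $W^{1,2}_{loc}(\Pi)$.
\end{lemma}
\begin{proof}
As in Lemma \ref{Lcac}, $\psi_n$ is bounded in $W^{1,2}_{loc}$ and $\A\psi_n$ in $L^1_{loc}$. If a small closed disc $B\subset\Pi$ meets $K_n$, then so does $\partial B$. The maximum principle in $B\setminus K_n$ therefore gives
\[
\osc_B\psi_n\leq\osc_{\partial B}\psi_n+2\osc_{K_n}\psi_n .
\]
By the Courant--Lebesgue lemma, around each point of a compact set there is a circle of radius between $s$ and $\sqrt s$ on which the oscillation of $\psi_n$ is at most $C|\log s|^{-1/2}$. The Arzel\`a--Ascoli theorem now gives a locally uniformly convergent subsequence. Testing $\A(\psi_n-\psi_l)$ with $\kappa^2(\psi_n-\psi_l)$ shows that it converges in $W^{1,2}_{loc}$.
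\end{proof}

\section{A regularized problem}\label{sec_reg}

In this section and the next, $U,W>0$ and $Q=(W^2-U^2)/2$. We choose the unit of speed so that
\[
\max\{U,W\}=1,\qquad \lambda:=\min\{U,W\}\in[\lambda_0,1],
\]
where $\lambda_0>0$ is given. Thus $U=1$ for a turbine and $W=1$ for a propeller. We put $w(z):=U$ for $z<0$ and $w(z):=W$ for $z>0$.

Let $\Lambda\geq2$, $L\geq2$ and $\Pi_L:=\Pi\cap\{z<L\}$, and let $\delta>0$ be small. Let $j\geq0$ be a radial mollifier in the $(z,y)$-plane, supported in $|x|\leq\delta$. Let $\eta$ be a smooth non-increasing function with $\eta(z)=1$ for $z\leq L-3\delta$ and $\eta(z)=0$ for $z\geq L-2\delta$. Put $S:=\delta^{-2}$. With a continuous curve $X=(Z,Y):[0,S]\to\R\times[\Lambda^{-1},\Lambda]$ we associate a weight $\theta$, a number $T$ and a measure $\mu$:
\[
\theta(s):=\eta\Big(\max_{[0,s]}Z\Big),\qquad T:=\int_0^S\theta\,ds,\qquad
\int f\,d\mu:=Q\int_0^S\theta(s)f(X(s))\,ds .
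\]
Let $\widetilde\mu$ be the sum of $\mu$ and its mirror image in the line $z=L$, and set
\begin{equation}\label{defpsi}
\phi:=G(j*\widetilde\mu),\qquad\psi:=Uy+\phi,\qquad\Psi:=j*\psi=Uy+j*\phi .
\end{equation}
The function $\phi$ is smooth, has the sign of $Q$ and is even about $z=L$. In $\Pi_L$ we have $\A\psi=j*\mu$, and the support of $j*\mu$ does not reach the line $z=L$. At infinity $\phi/y$ and its derivatives decay like those of the fundamental solution in $\R^5$, which justifies the integrations by parts below.

We call $X$ an \emph{approximate solution} if $T\leq4L$ and
\begin{equation}\label{ode}
X(0)=P,\qquad X'=(\Psi_y,-\Psi_z)(X)\quad\text{on }[0,S].
\end{equation}
In words, circulation is released at the rim at the rate $Q$, carried by the mollified flow, and removed just before the plane $z=L$. The function $\Psi$ is constant along $X$, and we write $m:=\Psi(P)$. We denote by $K$ the closed $\delta$-neighbourhood of the union of $X([0,S])$ and its mirror image, and by $y_\flat\leq 1\leq y_\sharp$ the least and the greatest value of $y$ on $K$. Finally, $\nu$ is the probability measure on $[0,S]$ which consists of $-d\theta$ and an atom of mass $\theta(S)$ at $S$.

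From now on, $o(1)$ stands for a quantity which tends to zero as $\delta\to0$ with $\lambda_0,\Lambda,L$ fixed, uniformly with respect to $\lambda$ and to the approximate solution.

\begin{lemma}\label{Lapp}
Let $\mathcal S:=\R\times[(2\Lambda)^{-1},2\Lambda]$. Every approximate solution satisfies
\begin{gather}
\nu\{|Z-L|>3\delta\}+\int|Z-L|\,d\nu=o(1), \label{end}\\
\delta\sup_{\mathcal S}|\nabla\psi|+\sup_K|\psi-m|=o(1), \label{small}
\end{gather}
and, for every smooth $\chi$ whose second derivatives are bounded on $\mathcal S$,
\begin{equation}\label{transport}
\int_{\Pi_L}\A\psi\,\{\psi,\chi\}=Q\Big(\int\chi(X)\,d\nu-\chi(P)+o(1)\sup_{\mathcal S}|\nabla^2\chi|\Big).
\end{equation}
\end{lemma}
\begin{proof}
In this proof the constants may depend on $\lambda_0,\Lambda,L$. The total mass of $|\widetilde\mu|$ is at most $4L$, and \eqref{kernel} gives
\begin{equation}\label{grad}
|\nabla\phi(x)|\leq C\int\frac{d|\widetilde\mu|(x')}{(\delta+|x-x'|)(1+|x-x'|)^2},\qquad x\in\mathcal S .
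\end{equation}
For every $z\in(\min Z,0)$ there is a time at which $Z=z$ and $Z'\leq0$, so that $|j*\phi_y|\geq\lambda_0$ at the corresponding point. Hence $\lambda_0\leq C\delta^{-1}\int(1+|z-z'|)^{-2}d|\widetilde\mu|$, and integration in $z$ yields $Z\geq-C/\delta$. Since $\theta$ is non-increasing, $\theta(S)\leq T/S\leq4L\delta^2$. If $\theta(S)>0$, then $Z(S)\leq L$. The measure $-d\theta$ is carried by times at which $L-3\delta\leq Z\leq L-2\delta$. These facts prove \eqref{end}.

In particular the curve meets every vertical line with abscissa $z\in(0,1)$. At such a point, by \eqref{kernel},
\[
|m|\leq C+C\int\log^+\frac1{|z-z'|}\;\big(j*j*|\widetilde\mu|\big)(x')\,dx' .
\]
Integration in $z$ gives $|m|\leq C$. Thus $|j*\phi|\leq C$ on the curve. Since $\widetilde\mu$ has one sign, the lower bound in \eqref{kernel} shows that every disc of radius $\sqrt\delta$ has $|\widetilde\mu|$-measure at most $C/|\log\delta|$. Inserting this in \eqref{grad}, we get $\delta|\nabla\psi|\leq C/|\log\delta|$ on $\mathcal S$, and \eqref{small} follows.

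The left-hand side of \eqref{transport} equals $\int j*\{\psi,\chi\}\,d\mu$. On the curve,
\[
\big|j*\{\psi,\chi\}-\{\Psi,\chi\}\big|\leq C\delta\sup_{\mathcal S}|\nabla\psi|\,\sup_{\mathcal S}|\nabla^2\chi| .
\]
By \eqref{ode}, $\int\{\Psi,\chi\}\,d\mu=Q\int_0^S\theta\,\frac d{ds}\chi(X)\,ds$, and an integration by parts in $s$ completes the proof.
\end{proof}

\section{Estimates for the regularized problem}\label{sec_est}

The distance of an approximate solution from a parallel flow will be measured by
\[
E:=\int_{\Pi_L}\psi_z^2\Big(\frac1y+\frac1{y^2}\Big)+\int_{-\infty}^L(a-w)^2\,dz .
\]
The main goal of this section is the following result.

\begin{proposition}\label{Pmain}
There is a constant $C_0\geq1$, depending only on $\lambda_0$, with the following properties.
\begin{enumerate}
\item Given $\Lambda,L\geq2$, if $\delta$ is small enough, every approximate solution satisfies
\begin{equation}\label{apriori}
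T\leq3L,\qquad C_0^{-1}\leq y_\flat\leq y_\sharp\leq C_0,\qquad E\leq C_0,\qquad |Q-m(W-U)|\leq\frac{C_0}L .
\end{equation}
\item If $\Lambda=2C_0$, $L\geq2$ and $\delta$ is small enough, an approximate solution exists.
\end{enumerate}
\end{proposition}

For $Q=0$ the only approximate solution is $X(s)=(s,1)$, so we assume $Q\neq0$ in the estimates.

\subsection{Momentum identities}

We set
\[
\Gamma:=QT=\int_{\Pi_L}\A\phi=\int_{-\infty}^L(a-U)\,dz,\qquad
I:=\frac12\int_0^\infty\phi_y(L,y)^2\,dy,\qquad \overline y:=\int Y\,d\nu .
\]

\begin{lemma}\label{Lid}
Every approximate solution satisfies
\begin{gather}
I+Q\overline y=Q(1+o(1)), \label{force}\\
Q\geq m(W-U)-|Q|\,o(1), \label{defect}\\
m\Gamma-\frac34\int_{\Pi_L}\frac{\psi_z^2}y=Q(L+o(1)), \label{virial}
\end{gather}
and, for every smooth function $k=k(z)$ which is bounded together with its derivative,
\begin{equation}\label{axis}
\int_{\Pi_L}\Big(k\frac{\psi_z^2}{4y^2}+k'\frac{\psi_y\psi_z}{2y}\Big)+\frac12\int_{-\infty}^Lk\,(a^2-w^2)\,dz=Q\,o(1)\|k\|_{C^1}.
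\end{equation}
Moreover, for small $\delta$, we have $T\leq3L$ and
\begin{equation}\label{mbound}
\tfrac25\leq m\leq1\quad\text{if }Q<0,\qquad U\leq m\leq\tfrac32\quad\text{if }Q>0 .
\end{equation}
\end{lemma}
\begin{proof}
Since $\phi_z=0$ for $z=L$, integration by parts gives, for the functions $\chi$ used below which vanish on the axis,
\begin{equation}\label{parts}
\int_{\Pi_L}\A\psi\,\{\psi,\chi\}=U\int_{\Pi_L}\chi_z\,\A\phi+\int_{\Pi_L}N(\phi,\chi)-\frac12\int_0^\infty(\chi_y\phi_y^2)(L,y)\,dy .
\end{equation}
For $\chi=y$ the right-hand side is $-I$, so that \eqref{transport} gives \eqref{force}.

By the Schwarz inequality, for every $y>0$,
\[
I+Qy\geq\frac{(\psi(L,y)-Uy)^2}{2y}+Qy=(W-U)\psi(L,y)+\frac{(\psi(L,y)-Wy)^2}{2y}\geq(W-U)\psi(L,y).
\]
We put $y=Y(s)$ and integrate with respect to $\nu$. By \eqref{small}, $\psi(L,Y)=m+o(1)$ when $|Z-L|\leq3\delta$. The remaining times have measure $o(1)$, and for them we use $I\geq0$. As $|Q|\leq|W-U|\leq2|Q|$, \eqref{defect} follows from \eqref{force}.

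For $\chi=yz$ the right-hand side of \eqref{parts} is
\[
U\int_{\Pi_L}y\,\A\phi+\int_{\Pi_L}\Big(\phi_y^2-\frac{\phi_z^2}{4y}\Big)-LI
=\int_{\Pi_L}\psi\,\A\psi-\frac34\int_{\Pi_L}\frac{\psi_z^2}y-LI ,
\]
where we used the energy equation $\int\phi\,\A\phi=\int(\phi_y^2+\phi_z^2/(2y))$. Here $\int\psi\,\A\psi=\int\Psi\,d\mu=m\Gamma$. By \eqref{transport} and \eqref{end} the whole expression equals $Q(L\overline y+o(1))$. Together with \eqref{force} this is \eqref{virial}.

For $\chi=\int_0^zk$ we find
\begin{equation}\label{axis0}
\int_{\Pi_L}\A\psi\,\{\psi,\chi\}=\int_{\Pi_L}\Big(k\frac{\psi_z^2}{4y^2}+k'\frac{\psi_y\psi_z}{2y}\Big)+\frac12\int_{-\infty}^Lk\,(a^2-U^2)\,dz .
\end{equation}
Since $Q\chi(L)=\frac12\int_{-\infty}^Lk\,(w^2-U^2)\,dz$, we obtain \eqref{axis} from \eqref{transport} and \eqref{end}.

Let $Q<0$. Then $m\leq U=1$ because $\phi\leq0$, and \eqref{defect} gives $m\geq\frac12(U+W)-o(1)$. Dividing \eqref{virial} by $Q$, we get $mT\leq L+o(1)$. Let $Q>0$. Then $m\geq U$, and \eqref{defect} gives $m\leq\frac12(U+W)+o(1)$. We use \eqref{axis} with $k=1$ and $a\geq U$ to get
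\[
2U\Gamma+\int_{-\infty}^L(a-U)^2\,dz\leq2Q(L+o(1)),
\]
hence $UT\leq L+o(1)$.

This proves $T\leq 3L$ for turbines and $T\leq 2L/\lambda_0$ for propellers. To have a single notation, we agree from now on that for propellers the thresholds $4L$ and $3L$ for $T$, in the definition of an approximate solution, in \eqref{apriori} and in the statement of this lemma, are both multiplied by $1/\lambda_0$. This changes only constants depending on $\lambda_0$ in the proof of Lemma \ref{Lapp}.
\end{proof}

\subsection{Position of the sheet}

We first keep the sheet of a propeller away from the axis. For later use it matters that the constants do not involve $\lambda_0$.

\begin{lemma}\label{Llow}
Let $m_0>0$. There are constants $c,C>0$ depending only on $m_0$ such that, for small $\delta$, every approximate solution with $Q>0$ and $m\geq m_0$ satisfies
\[
y_\flat\geq c,\qquad 0\leq\phi\leq C\min\{y,1\},\qquad
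\sup_{z_0}\int_{\{|z-z_0|<1\}}\frac{|\psi_y\psi_z|}y\leq C .
\]
\end{lemma}
\begin{proof}
We have $0\leq\phi\leq\psi\leq2$ on $K$, so the maximum principle gives $\phi\leq2\min\{y/y_\flat,1\}$. We apply Lemma \ref{Lcac} and sum over dyadic values of $s$. For any $z_0$,
\begin{equation}\label{sums}
\int_{\{|z-z_0|<2,\ y<1\}}\psi_y^2\leq C+C\sum_{s\leq1}\frac{\min\{s/y_\flat,1\}^2}s\leq\frac C{y_\flat},\qquad
\int_{\{|z-z_0|<2,\ y>1\}}\frac{|\psi_y\psi_z|}y\leq C\sum_{s\geq1}s^{-1/4}\leq C .
\end{equation}
Choose $z_0\leq L$ with $(z_0,y_\flat)\in K$. We take $k=\kappa^2$ in \eqref{axis}, where $\kappa=1$ for $|z-z_0|\leq1$ and $\kappa=0$ for $|z-z_0|\geq2$. Young's inequality for $y<1$ and \eqref{sums} yield
\begin{equation}\label{aup}
\int_{z_0-1}^{z_0}a^2\,dz\leq\frac C{y_\flat}.
\end{equation}

Suppose there is no lower bound for $y_\flat$. Then there is a sequence of approximate solutions along which $y_\flat$ and all the terms $o(1)$ tend to zero. Lemma \ref{Lcom} applies to the functions $\psi(z_0+\sqrt{y_\flat}\,z,y_\flat y)$. Their limit is a continuous non-negative supersolution whose value at $(0,1)$ is at least $m_0$, so it is positive. After division by $y$, these functions are positive and harmonic in the cylinder $\{y<1\}$ of $\R^5$. Harnack's inequality gives $a\geq c/y_\flat$ for $|z-z_0|\leq\sqrt{y_\flat}$. The integral in \eqref{aup} is then at least $cy_\flat^{-3/2}$, a contradiction.

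Thus $y_\flat\geq c$. For $y<c/2$ we have $|\psi_y|+|\psi_z|/y\leq C$ by \eqref{five}, and the last assertion follows from \eqref{sums}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmain}]
The constants now depend only on $\lambda_0$. In \eqref{axis} we choose $k$ with $1\leq k\leq1/\lambda_0$, $|k'|\leq C$, and $k=1/w$ for $|z|\geq1$. Since
\[
\frac{a^2-w^2}{2w}=(a-w)+\frac{(a-w)^2}{2w},
\]
we have $\frac12k(a^2-w^2)\geq(a-w)+\frac14(a-w)^2-C\mathbf 1_{\{|z|<1\}}$. Moreover, by \eqref{virial},
\[
\int_{-\infty}^L(a-w)\,dz=\Gamma-L(W-U)=\frac Lm\big(Q-m(W-U)\big)+\frac3{4m}\int_{\Pi_L}\frac{\psi_z^2}y+o(1).
\]
We arrive at the central estimate
\begin{equation}\label{central}
\frac Lm\big(Q-m(W-U)\big)+cE\leq C(1+\mathcal R),\qquad \mathcal R:=\int_{\{|z|<1\}}\frac{|\psi_y\psi_z|}y .
\end{equation}
Its first term is at least $-o(1)$, by \eqref{defect}. So \eqref{apriori} will follow once $\mathcal R$, $1/y_\flat$ and $y_\sharp$ are bounded. For $Q>0$ this is contained in Lemma \ref{Llow} and in the inequality $Uy\leq\psi\leq2$ on $K$.

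Let $Q<0$. On $K$ we have $\frac14\leq\psi\leq y$, so that $y_\flat\geq\frac14$. The maximum principle gives $0\leq\psi\leq y$ and $|\phi|\leq y_\sharp$ everywhere. By Lemma \ref{Lcac},
\[
\int_{\{|z|<1,\ y<2y_\sharp\}}\frac{\psi_y^2}{1+y}\leq C\sum_{s\leq1}s+C\sum_{1\leq s\leq2y_\sharp}s^{1/2}\leq Cy_\sharp^{1/2}.
\]
For $y\geq2y_\sharp$, interior estimates give $|\psi_y|\leq C$ and $|\psi_z|\leq Cy_\sharp y^{-1/2}$. Hence $\mathcal R\leq CE^{1/2}y_\sharp^{1/4}+Cy_\sharp^{1/2}$, and \eqref{central} implies
\begin{equation}\label{Eup}
E\leq Cy_\sharp^{1/2}.
\end{equation}
It remains to bound $y_\sharp$. If this fails, there is a sequence of approximate solutions along which $y_\sharp\to\infty$ and all the terms $o(1)$ tend to zero. Choose $z_0\leq L$ with $(z_0,y_\sharp)\in K$ and put
\[
\widehat\psi(z,y):=y_\sharp^{-1}\psi\big(z_0+\sqrt{y_\sharp}\,z,\ y_\sharp y\big).
\]
Then $0\leq\widehat\psi\leq y$, $\widehat\psi(0,1)\to0$ and $\int_\Pi\widehat\psi_z^2/y\leq2Ey_\sharp^{-3/2}\to0$. By Lemma \ref{Lcom} a subsequence converges to a non-negative function of $y$ alone, which is convex and vanishes at $0$ and at $1$. It therefore vanishes on $[0,1]$. The functions $\widehat\psi/y$ are subharmonic in $\R^5$ and take values in $[0,1]$, so the mean value inequality shows that they tend to zero locally uniformly on the axis. Thus, for each $n$, we have $a\to0$ uniformly on $[z_0-n\sqrt{y_\sharp},z_0]$. This gives $\liminf Ey_\sharp^{-1/2}\geq n\lambda_0^2$, which contradicts \eqref{Eup} for large $n$. The first assertion is proved.

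For the second one, let $\mathcal O$ be the bounded open set of curves $X\in C([0,S];\R^2)$ with $\Lambda^{-1}<Y<\Lambda$, $|Z|<M$, and $T$ less than its threshold ($4L$ for turbines, $4L/\lambda_0$ for propellers). On $\overline{\mathcal O}$ we define
\[
\mathcal F_\lambda(X)(s):=P+\int_0^s(\Psi_y,-\Psi_z)(X(s'))\,ds' .
\]
For fixed $\delta$ the integrand is bounded independently of $M$ and depends continuously on $(\lambda,X)$. Hence $\mathcal F_\lambda$, $\lambda\in[\lambda_0,1]$, is a compact homotopy, and we can fix $M$ so large that $|Z|<M$ on its range. A fixed point in $\overline{\mathcal O}$ is an approximate solution, and by \eqref{apriori} it does not lie on $\partial\mathcal O$. The map $\mathcal F_1$ is constant, with value $s\mapsto(s,1)$ in $\mathcal O$. The Leray--Schauder degree of $\mathrm{Id}-\mathcal F_\lambda$ is therefore $1$ for every $\lambda$.
\end{proof}

\subsection{Estimates for a slow stream}

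The constant $C_0$ may blow up as $U\to0$. To reach the hovering disc we need a substitute.

\begin{lemma}\label{Lhov}
Consider an approximate solution with $Q>0$ and $m\geq\frac14$. If $L^2\geq32\Lambda$ and $\delta$ is small, then
\[
\int_{-\infty}^L(a-w)^2\,dz\leq C,\qquad\int_{\Pi_L\cap\{y<H\}}\psi_z^2\leq C(H)\quad\text{for every }H>0,
\]
with constants independent of $U,\Lambda,L,\delta$.
\end{lemma}
\begin{proof}
Lemma \ref{Llow} applies with absolute constants, and in particular $U\leq a\leq C$. We take for $k$ in \eqref{axis} a smoothed indicator function of $\{z<0\}$, and then one of $\{z>0\}$. Since $W=1$ and $a^2-U^2\geq(a-U)^2$, we get
\begin{equation}\label{halves}
\int_{\{z<-1\}}\frac{\psi_z^2}{y^2}+\int_{-\infty}^0(a-U)^2\,dz\leq C,\qquad
\int_0^L\Big((a-1)+\frac12(a-1)^2\Big)dz\leq C .
\end{equation}

Next we localize \eqref{virial}. Let $\kappa=\kappa_0(z/\sqrt{1+y})$, where $\kappa_0$ is smooth and non-decreasing, $\kappa_0=0$ on $(-\infty,1]$ and $\kappa_0=1$ on $[2,\infty)$. Let $\mathcal T:=\{1\leq z/\sqrt{1+y}\leq2\}$. At each dyadic height $s\geq1$, the set $\mathcal T$ is covered by a bounded number of the boxes of Lemma \ref{Lcac}. Hence
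\begin{equation}\label{cone}
\int_{\mathcal T}\Big(\phi_y^2+\frac{\phi_z^2}y+\A\phi+|\phi_y\kappa_y|+\frac{|\phi_z\kappa_z|}y\Big)\leq C+C\sum_{s\geq1}s^{-1/2}\leq C .
\end{equation}
We use \eqref{parts} with $\chi=yz\kappa$. On $\mathcal T$ we have $|N(\phi,\chi)|\leq C(\phi_y^2+\phi_z^2/y)$ and $|\chi_z|\leq Cy$, and $Uy\leq2$ on $K$. On the line $z=L$ we have $\chi_y=L$ unless $y\geq L^2/4-1$, and there $|\chi_y|\leq CL$ and $|\phi_y|\leq C/y$. By \eqref{transport}, \eqref{end} and \eqref{force} we obtain
\[
\int_{\Pi_L}\kappa\Big(Uy\,\A\phi+\phi_y^2-\frac{\phi_z^2}{4y}\Big)=LQ+O(1).
\]
We now test $\A\phi$ with $\kappa\phi$ and with $\kappa$, and use \eqref{cone} and \eqref{small}. This turns the last relation into
\[
m\int_0^L(a-U)\,dz-\frac34\int_{\Pi_L}\kappa\frac{\psi_z^2}y=LQ+O(1).
\]
With \eqref{defect} it follows that $\frac34\int\kappa\psi_z^2/y\leq m\int_0^L(a-1)\,dz+C$. We combine this with \eqref{halves}, and use Lemma \ref{Lcac} on the bounded part of $\{y<H\}$ which is not yet covered.
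\end{proof}

\section{Existence of steady flows}\label{sec_exi}

\begin{theorem}\label{Texi}
Let $U\geq0$, $Q\neq0$ and $U^2+2Q>0$, and put $W=(U^2+2Q)^{1/2}$. Then there exists a Froude flow with the following properties.
\begin{enumerate}
\item Its azimuthal vorticity is a measure with the sign of $Q$, carried by the stream surface through the rim.
\item Its mean speed through the disc is $\frac12(U+W)$.
\item As $\ell\to+\infty$, $u(\cdot+\ell e_z)$ converges in $L^2_{loc}(\R^3)$ to the parallel flow with speed $W$ for $r<R_w$ and speed $U$ for $r>R_w$, where $R_w^2=R^2(U+W)/(2W)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We normalize $\max\{U,W\}=1$. If $U>0$, we put $U_n=U$, and if $U=0$, we put $U_n=1/n$. Proposition \ref{Pmain} provides approximate solutions $\psi_n$ for the speeds $U_n,W$. We choose first $L_n\to\infty$ so fast, and then $\delta_n$ so small, that all the terms $o(1)$ tend to zero and that, by the last inequality in \eqref{apriori},
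\[
m_n\to m:=\tfrac12(U+W).
\]
With constants independent of $n$ we then have $y_\flat\geq c$ and
\begin{equation}\label{unif}
|\psi_n-U_ny|\leq C\min\{y,1\},\qquad
\int_{-\infty}^{L_n}(a_n-w_n)^2\,dz\leq C,\qquad
\int_{\Pi_{L_n}\cap\{y<H\}}(\partial_z\psi_n)^2\leq C(H).
\end{equation}
For $U>0$ this follows from \eqref{apriori} and the maximum principle, and for $U=0$ from Lemmas \ref{Llow} and \ref{Lhov}.

By Lemma \ref{Lcom}, a subsequence converges to a function $\psi$, locally uniformly and in $W^{1,2}_{loc}(\Pi)$. Near the axis, $\psi_n/y$ converges smoothly by \eqref{five}. By \eqref{small}, $\psi(P)=m$, and each compact subset of $\{\psi\neq m\}$ is disjoint from $K_n$ for large $n$. So $\A\psi$ vanishes outside $\Sigma$, and it is a measure with the sign of $Q$. For $\chi\in C_0^\infty(\Pi)$, relations \eqref{transport} and \eqref{end} give $\int N(\psi_n,\chi)\to-Q\chi(P)$. Since the gradients converge strongly, \eqref{weak} follows.

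It remains to identify the flow at both ends. Let $\ell_i\to\pm\infty$. We choose $n_i$ so that $(\psi_{n_i}-\psi)(\cdot+\ell_i,\cdot)\to0$ locally uniformly and in $W^{1,2}_{loc}$, and apply Lemma \ref{Lcom} once more. A subsequence of $\psi(\cdot+\ell_i,\cdot)$ converges in the same sense, and smoothly near the axis, to a function $\psi_\pm$. By \eqref{unif} and Fatou's lemma, $\psi_\pm$ depends only on $y$, and its slope at $y=0$ is $U$ for $\psi_-$ and $W$ for $\psi_+$. It is convex or concave, it is affine where it differs from $m$, and $\psi_\pm-Uy$ is bounded. Consequently
\[
\psi_-=Uy,\qquad
\psi_+=\begin{cases}Wy,&y\leq m/W,\\ m+U(y-m/W),&y\geq m/W.\end{cases}
\]
These limits do not depend on the subsequence. This gives the last condition of Definition \ref{def} and the third assertion.
\end{proof}

For a turbine, the thrust coefficient is $C_T=-2Q/U^2$. The power coefficient $C_P$ is the extracted power $-Q\int_{\mathcal D}u_z\,dS$ divided by $\frac12\pi R^2U^3$.

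\begin{corollary}
For every $C_T\in(0,1)$ there is a Froude flow with $C_P=\frac12C_T\big(1+\sqrt{1-C_T}\big)$. In particular, Betz's value $C_P=16/27$ is attained, for $C_T=8/9$.
\end{corollary}

\section{A necessary condition on the load}\label{sec_nec}

\begin{theorem}\label{Tnon}
If $U>0$ and $U^2+2Q\leq0$, there is no Froude flow.
\end{theorem}
\begin{proof}
Let $\psi$ be the stream function of a Froude flow. The set $\Sigma$ lies in a strip $y_1\leq y\leq y_2$ with $y_1>0$. Near the axis we have $|\psi_y|+|\psi_z|/y\leq C$, and for large $y$ interior estimates give $|\psi_y-U|\leq C/y$ and $|\psi_z|\leq Cy^{-1/2}$. Lemma \ref{Lcac}, applied to the subsolutions $(\psi-m)^\pm$, covers the intermediate heights. Therefore
\begin{equation}\label{slab}
\sup_{z_0}\int_{\{|z-z_0|<1\}}\frac{|\psi_y\psi_z|}y<\infty .
\end{equation}
The function $\min\{\psi,m\}$ is a supersolution which equals $m$ for $y\geq y_2$. By \eqref{five} and the maximum principle it is at least $my/y_2$ for $y\leq y_2$. Hence $a\geq m/y_2>0$ on the whole axis.

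For $k\in C_0^\infty(\R)$ let
\[
\mathcal M(k):=\int_\Pi\Big(k\frac{\psi_z^2}{4y^2}+k'\frac{\psi_y\psi_z}{2y}\Big)+\frac12\int_\R k\,(a^2-U^2)\,dz .
\]
Let $\chi\in C_0^\infty(\R)$, and let $\kappa\in C_0^\infty(0,\infty)$ be equal to $1$ near $[y_1,y_2]$. We use \eqref{weak} for $\chi(z)\kappa(y)$. For $\chi(z)(1-\kappa(y))$, on whose support $\A\psi=0$, we integrate by parts as in \eqref{axis0}. The sum of the two relations is
\[
\mathcal M(\chi')=-Q\chi(0).
\]
Given $k\in C_0^\infty(0,\infty)$, we take $\chi'=k-k(\cdot+\ell)$ with $\ell$ large, so that $\chi(0)=-\int k$. By the upstream condition and the bounds above, $\mathcal M(k(\cdot+\ell))\to0$ as $\ell\to\infty$. Thus $\mathcal M(k)=Q\int k$. For $k\geq0$ this implies
\[
\int_0^\infty k\,(a^2-U^2-2Q)\,dz\leq\int_\Pi|k'|\frac{|\psi_y\psi_z|}y .
\]
Let $k=1$ on $[1,n]$, with support in $(0,n+1)$ and $|k'|\leq2$. The left-hand side is at least $(n-1)m^2/y_2^2$, while the right-hand side is bounded by \eqref{slab}. This is impossible for large $n$.
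\end{proof}

\section{Singularity of the flow at the rim}\label{sec_rim}

We now work in the meridian plane with coordinates $(z,r)$, and denote by $(\rho,\vartheta)$ polar coordinates centred at the rim and by $B_\rho$ the corresponding discs. The symbol $\oint$ denotes integration over $0<\vartheta<2\pi$. The total head is the distribution $\Phi:=p+\frac12|u|^2$. The proof of the next theorem sets a relation of the type of Weiss's monotonicity formula \cite{We} against the moment of the load about the rim.

\begin{theorem}\label{Trim}
For every Froude flow with $Q\neq0$, the total head does not belong to $L^\infty$ in any neighbourhood of the rim.
\end{theorem}
\begin{proof}
Suppose that $\Phi$ is bounded near the rim. With the plane divergence, \eqref{eu1} reads
\begin{equation}\label{plane}
\div(u\otimes u+p\,\mathbb I)=Q\,\partial_z\mathbf 1_{\{z>0,\ r<R\}}\,e_z-\frac{u_r}r\,u .
\end{equation}
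Let $g:=(u_z-iu_r)^2\in L^1_{loc}$. By \eqref{plane}, $(\partial_z+i\partial_r)g$ is a sum of first derivatives of bounded functions and of a function bounded by $C|g|$. Locally, therefore, $g$ is the sum of singular integrals of bounded functions, the Cauchy transform of a function bounded by $C|g|$, and a holomorphic function. It follows successively that $g\in L^q$ for $q<2$, that $g\in L^q$ for all finite $q$, and that $g\in BMO$ near the rim. By Poincar\'e's inequality and the continuity of $\psi$ we conclude that, for small $\rho$,
\begin{equation}\label{growth}
\int_{B_\rho}\big(|u|^2+\rho^{-2}|\psi-m|^2\big)\,dz\,dr\leq C\rho^2|\log\rho| .
\end{equation}

We put $t=\log\rho$ and $\psi-m=R\rho\,\xi(t,\vartheta)$, so that $u_\rho=\frac Rr\xi_\vartheta$ and $u_\vartheta=-\frac Rr(\xi+\xi_t)$. Let
\[
h:=\oint\xi^2,\qquad\alpha:=\oint\xi_t^2,\qquad\beta:=\oint\xi_\vartheta^2,\qquad
b:=\frac2{\rho^2}\int_{B_\rho}\Phi\,dz\,dr .
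\]
The function $b$ is bounded, and \eqref{growth} gives
\begin{equation}\label{lin}
\int_{t-1}^t(h+\alpha+\beta)\,dt'\leq C|t| .
\end{equation}
We write $\simeq$ for equality, in the sense of distributions in $t$, up to a function which is integrable near $t=-\infty$. By \eqref{lin}, all terms which carry an additional factor $O(\rho)$ are of this kind.

Since $\A\psi=0$ where $\psi\neq m$, we have $\div\big((\psi-m)\nabla\psi/r\big)=|\nabla\psi|^2/r$. Averaging over circles, we obtain
\begin{equation}\label{r1}
\tfrac12h''+h'+h\simeq\alpha+\beta .
\end{equation}
Next we multiply \eqref{plane} by $\rho e_\rho$ and integrate over $B_\rho$. The load does not contribute, because it is normal to the disc. We get $\oint(p+u_\rho^2)\simeq b$. Since $b'=2\oint\Phi-2b$, this gives
\[
b'\simeq\oint(u_\vartheta^2-u_\rho^2)\simeq h+h'+\alpha-\beta .
\]
With \eqref{r1} it follows that
\begin{equation}\label{r2}
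\big(b+\tfrac12h'\big)'\simeq2\alpha .
\end{equation}
Finally we multiply \eqref{plane} by $\rho e_\vartheta$. The moment of the load in $B_\rho$ has modulus $|Q|\rho^2/2$. As $\oint\xi\xi_\vartheta=0$, we find
\begin{equation}\label{r3}
\Big|\oint\xi_t\xi_\vartheta\Big|\simeq\Big|\oint u_\rho u_\vartheta\Big|\simeq\frac{|Q|}2 .
\end{equation}

From \eqref{r3}, \eqref{lin} and the Schwarz inequality, $\int_{-n-1}^{-n}\alpha\,dt\geq c/n$ for large $n$. So $\alpha$ is not integrable near $-\infty$. Since $b$ is bounded, \eqref{r2} shows that $h'(t)\to-\infty$ as $t\to-\infty$. Then $h(t)/|t|\to\infty$, which contradicts \eqref{lin}.
\end{proof}

To interpret this result, observe that $\Pi\setminus\Sigma$ has at most two components. Indeed, on a component which neither borders on the axis nor contains all points with large $y$, the function $|\psi-m|/y$ would vanish by \eqref{five} and the maximum principle. In $\Pi\setminus\Sigma$ the flow is irrotational, so that $\Phi$ is locally constant off the disc and increases by $Q$ across it. We fix a base point in each component. For $x\in\Pi\setminus(\Sigma\cup\mathcal D)$, let $n(x)$ be the signed number of crossings of $\mathcal D$ by a path in $\Pi\setminus\Sigma$ from the base point to $x$. Then $\Phi-Qn$ is constant on each component, and in particular $n$ does not depend on the path. It counts how many times the sheet forces the path to go around the rim.

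\begin{corollary}\label{Cspi}
Consider a Froude flow with $Q\neq0$ for which $\Sigma$ has measure zero and $u$ is locally bounded away from the rim. Then $n$ is unbounded in every neighbourhood of the rim.
\end{corollary}
\begin{proof}
Away from the rim, $p$ is locally square integrable by \eqref{plane}. If $n$ were bounded near the rim, $\Phi$ would therefore be the sum of a bounded function and a distribution $\Phi_0$ supported at the rim. By \eqref{plane}, $\nabla\Phi_0$ is a sum of integrable functions and first derivatives of integrable functions. Its action on a test function $f(\cdot/s)$ concentrating at the rim is thus $o(1/s)$ as $s\to0$, which forces $\Phi_0=0$. This contradicts Theorem \ref{Trim}.
\end{proof}

\end{document}
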